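\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem{CorAlpha}[ThmAlpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{recollection*}{Recollection}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
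\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title[Affineness beyond rigidity and quasicompactness]{Affineness in higher Zariski geometry beyond rigidity and quasicompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chedalavada proved that a rigid $2$-scheme is affine exactly when it is quasicompact and quasiseparated. We show that this fails without rigidity, already on a space with four points. We then prove it under a weaker local hypothesis. For locally noetherian $2$-schemes this hypothesis is a condition on stalks, and it is necessary and sufficient for all quasicompact $2$-schemes \'etale over the given one to be the spectra of their global sections. We also remove quasicompactness. A $2$-scheme satisfying our hypothesis which is locally noetherian or has a countable atlas embeds in the spectrum of its global sections if and only if it is quasiseparated. Given a countable atlas of countable $2$-rings, it is open in an affine $2$-scheme if and only if it is quasiseparated. Ordinary schemes show that neither countability assumption can be omitted.
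\end{abstract}

\subjclass[2020]{14A20, 18F99, 18G80}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Affineness in higher Zariski geometry}
Gluing two affine lines produces the projective line, which cannot be recovered from its ring of functions. It can, however, be recovered from its tensor category of perfect complexes. Higher Zariski geometry, introduced by Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite{HZG}, takes such categories as its coordinate rings.

\begin{recollection*}
A \emph{$2$-ring} is a small idempotent-complete stably symmetric monoidal $\infty$-category. It is \emph{rigid} if all of its objects are dualizable. A $2$-ring $\cK$ has a spectrum $\Spec\cK$, which consists of the Balmer spectrum $\Spc\cK$ of \cite{Bal} and a sheaf of $2$-rings on it. Following \cite{Ch}, a \emph{$2$-scheme} is a locally $2$-ringed space covered by open subsets of this form, and it is \emph{rigid} if rigid $2$-rings can be used. It is \emph{affine} if it is equivalent to some $\Spec\cK$, and \emph{quasi-affine} if it is equivalent to an open subset of some $\Spec\cK$. Since $\Spec$ is adjoint to global sections, every $2$-scheme has an \emph{affinization map}
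\[
\alpha_X\colon X\to\Spec\cO(X).
\]
\end{recollection*}

The main theorem of Chedalavada \cite[Theorem A]{Ch} states that a rigid $2$-scheme $X$ is affine if and only if it is quasicompact and quasiseparated (qcqs). The proof shows that $\alpha_X$ is then an equivalence, so that maps into $X$ are computed by maps of $2$-rings. In this paper we determine what remains true when rigidity or quasicompactness is given up.

\subsection{Beyond rigidity}
For a quasicompact open $U\subseteq\Spc\cK$, let $\cI_U$ be the ideal of objects which vanish on $U$, and let $\cK(U)$ be the idempotent-complete quotient $\cK/\cI_U$. We borrow a word from the theory of adic spaces.

\begin{definition*}
A $2$-ring $\cK$ is \emph{reduced} if it has no nonzero $\otimes$-nilpotent object. It is \emph{sheafy} if it is reduced and $U\mapsto\cK(U)$ is a sheaf. A $2$-scheme is \emph{sheafy} if it has an open cover by spectra of sheafy $2$-rings.
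\end{definition*}

Sheafiness can be read off from the homotopy category. For reduced $\cK$, it says that every morphism from $\cI_U$ to $\cI_V$ factors through $\cI_U\cap\cI_V$, and that the ideal generated by $\cI_U$ and $\cI_V$ is radical (Proposition~\ref{prop:sheafy}). Rigid $2$-rings are sheafy. So are reduced $2$-rings whose primes form a chain, and the $2$-rings of $M$-graded objects in a rigid $2$-ring, for any commutative monoid $M$.

\begin{ThmAlpha}\label{thm:A}
Consider the following conditions on a $2$-scheme $X$.
\begin{enumerate}
\item $X$ is sheafy.
\item For every local isomorphism $Y\to X$ with $Y$ qcqs, the map $\alpha_Y$ is an equivalence.
\item Every stalk of $\cO_X$ is a sheafy $2$-ring.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and the three conditions are equivalent if $X$ is locally noetherian. For arbitrary $X$, they hold as soon as every stalk is rigid. In particular, a sheafy $2$-scheme is affine if and only if it is qcqs.
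\end{ThmAlpha}

Thus, in the locally noetherian case, sheafiness is the weakest local hypothesis under which the affinization map of a qcqs $2$-scheme is always an equivalence. Without the noetherian assumption, (3) does not imply (2); see Example~\ref{ex:nonnoeth}. We do not settle whether (2) implies (1) in that generality.

\begin{remark*}
The implication $(1)\Rightarrow(2)$ rests on the idea of \cite[\S4]{Ch}, that Karoubi quotients can be glued because they are stable under base change. The converse and the criteria on stalks need other arguments. It is already pointed out in \cite{HZG} that descent may fail for $2$-rings which are not rigid. The factorization condition above is Krause's notion of \emph{commuting} thick subcategories, which he proved equivalent to the existence of Mayer--Vietoris sequences \cite[Theorem 1]{Kr}; see also \cite[\S4]{Mat}.
\end{remark*}

Failure of descent does not by itself prevent every qcqs $2$-scheme from being the spectrum of \emph{some} $2$-ring. Our next result rules this out.

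\begin{ThmAlpha}\label{thm:B}
There are a $2$-ring $\cA$ and two $2$-schemes $X_+$ and $X_-$, with the same four-point underlying space and each covered by two open copies of $\Spec\cA$, such that $X_+$ is affine and $X_-$ is not. Every $2$-scheme with at most three points is affine.
\end{ThmAlpha}

Consequently, no condition on the underlying space and the local isomorphism type characterizes the affine $2$-schemes among all $2$-schemes.

\subsection{Beyond quasicompactness}
A $2$-scheme which is not quasicompact cannot be affine, and the natural question is whether it embeds in an affine $2$-scheme. Call $f\colon X\to Y$ a \emph{pro-open immersion} if it is a homeomorphism onto a subspace closed under generization and $f^*\cO_Y\to\cO_X$ is an equivalence. Call a $2$-ring \emph{countable} if its homotopy category is equivalent to a countable category.

\begin{ThmAlpha}\label{thm:C}
Let $X$ be a sheafy $2$-scheme, for instance a rigid one.
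\begin{enumerate}
\item Suppose that $X$ is locally noetherian or has a countable affine cover. Then $\alpha_X$ is a pro-open immersion if and only if $X$ is quasiseparated.
\item Suppose that $X$ is covered by countably many spectra of countable sheafy $2$-rings. Then $X$ is quasi-affine if and only if it is quasiseparated. If $X$ is moreover rigid, the ambient affine $2$-scheme can be taken to be rigid.
\end{enumerate}
\end{ThmAlpha}

An ordinary scheme with its sheaf $U\mapsto\Perf_U$ is a rigid $2$-scheme \cite[Theorems B and D, Appendix A]{Ch}. The proof of Theorem~\ref{thm:C} therefore extends results of Thomason and Trobaugh \cite{TT,Tho} past the quasicompact case.

\begin{CorAlpha}\label{cor:D}
Let $X$ be a quasiseparated scheme which is locally noetherian or has a countable affine cover. Then $X\to\Spc\Perf_X$ is a homeomorphism onto a subspace closed under generization. For every quasicompact open immersion $V\to X$, the functor $\Perf_X\to\Perf_V$ is a Karoubi quotient, and $X\setminus V$ is the support of a perfect complex.
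\end{CorAlpha}

The size restrictions are needed. There is a reduced separated scheme, covered by $\aleph_1$ affines, with no injective morphism to any affine $2$-scheme (Example~\ref{ex:plank}). There is also a locally noetherian scheme with a countable affine cover which is not a quasi-affine $2$-scheme (Example~\ref{ex:growth}).

\begin{remark*}
Ko has recently shown that the limit of a countable tower of Karoubi quotients maps to each of its terms by a Karoubi quotient \cite[\S1.1 and \S5]{Ko}. For countable covers this gives the assertion about Karoubi quotients in Corollary~\ref{cor:D}. We give a transfinite argument, which also treats locally noetherian spaces of any size and controls supports.
\end{remark*}

\subsection{Overview}
Section~\ref{sec:rec} recalls Karoubi quotients and the structure sheaf, and Section~\ref{sec:sheafy} studies sheafy $2$-rings. Section~\ref{sec:aff} proves an extension theorem for sections and deduces Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:counter}, and Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:qaff}. Appendix~\ref{sec:app} contains the three examples mentioned above.

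\subsection{Conventions}
Ideals are thick tensor ideals, and $\langle a\rangle$ is the ideal generated by $a$. We write $\hom$ for mapping spectra, and $\cC/\cI$ for the idempotent completion of the Verdier quotient. For $2$-schemes, the words quasicompact, quasiseparated and (locally) noetherian refer to the underlying space. An open subset is \emph{retrocompact} if its intersection with every quasicompact open is quasicompact. A \emph{local isomorphism} is a morphism which is an open immersion locally on its source.

\section{Recollections on 2-Rings and Their Spectra}\label{sec:rec}

\subsection{Karoubi quotients}
An exact functor $F\colon\cC\to\cD$ of small idempotent-complete stable $\infty$-categories is a \emph{Karoubi quotient} if $\cC/\ker F\to\cD$ is an equivalence.

\begin{recollection}
Let $F\colon\cC\to\cD$ be a Karoubi quotient.
\begin{enumerate}
\item[(K1)] An object of $\cD$ lifts to $\cC$ if and only if its class lifts to $K_0(\cC)$ \cite[Theorem 2.1]{Tho}. In particular, $d\oplus\Sigma d$ always lifts.
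\item[(K2)] Thick subcategories of $\cD$ correspond bijectively to thick subcategories of $\cC$ containing $\ker F$. Karoubi quotients are closed under composition, filtered colimits and base change; see \cite[Appendix A.3]{CDH}, and also \cite[\S4]{Ch} for base change.
\item[(K3)] Nonconnective $K$-theory gives a fiber sequence $\bK(\ker F)\to\bK(\cC)\to\bK(\cD)$, and $\pi_0\bK=K_0$ on idempotent-complete categories \cite{BGT}.
\end{enumerate}
\end{recollection}

For any exact functor $F\colon\cC\to\cD$ and $x,y\in\cC$, call a morphism $f\colon Fx\to Fy$ a \emph{fraction} if there are $g\colon x\to y'$ and $s\colon y\to y'$ in $\cC$ such that $Fs$ is invertible and $Fs\circ f\simeq Fg$. These are the morphisms which come from the Verdier quotient by $\ker F$. The next lemma is standard.

\begin{lemma}\label{lem:fraction}
The functor $\cC/\ker F\to\cD$ is fully faithful if and only if every morphism $Fx\to Fy$ is a fraction. In that case, $F$ is a Karoubi quotient if and only if every object of $\cD$ is a retract of some $Fx$.
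\end{lemma}

\begin{proof}
It suffices to see that a full exact functor $G$ of triangulated categories with zero kernel is faithful. Let $u\colon x\to y$ satisfy $Gu=0$, and let $v\colon y\to\cofib(u)$ be the canonical map. Then $Gv$ has a retraction, which by fullness is of the form $Gr$. Since $G$ is conservative, $rv$ is invertible. Now $vu=0$ gives $u=0$.
\end{proof}

\subsection{The structure sheaf}
The space $\Spc\cK$ of prime ideals is spectral, and its quasicompact opens are the sets $U(a)=\{\cP\mid a\in\cP\}$ \cite{Bal}. The generizations of $\cP$ are the primes containing it. For a subset $S\subseteq\Spc\cK$, put
\[
\cI_S=\bigcap_{\cP\in S}\cP,\qquad \cK(S)=\cK/\cI_S .
\]
The ideal $\cI_{U(a)}$ is the radical of $\langle a\rangle$. We will often use that a spectral space is compact in its constructible topology.

On a quasiseparated space with a basis of quasicompact opens, a sheaf amounts to a presheaf $G$ on the quasicompact opens such that $G(\varnothing)$ is terminal and $G(U\cup V)\simeq G(U)\times_{G(U\cap V)}G(V)$.

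\begin{recollection}
The underlying space of $\Spec\cK$ is $\Spc\cK$, and $\Spec\cK/\langle a\rangle\to\Spec\cK$ is the open immersion with image $U(a)$ \cite[Theorems A and C]{HZG}. By construction \cite[\S2.2]{DAG}, the structure sheaf $\cO_\cK$ is the sheafification of the presheaf $\langle a\rangle\mapsto\cK/\langle a\rangle$ on principal ideals. The left Kan extension of this presheaf to quasicompact opens sends $U$ to $\colim_{U\subseteq U(a)}\cK/\langle a\rangle=\cK(U)$. Hence $\cO_\cK$ is the sheafification of $U\mapsto\cK(U)$, and its stalk at $\cP$ is $\cK/\cP$. If $\cK$ is rigid, all its ideals are radical and no sheafification is needed \cite[Theorem D]{HZG}, so $\cK$ is sheafy.
\end{recollection}

We note some consequences for a $2$-scheme $X$. Its stalks are reduced, and $\Spc\cO_{X,z}$ is the space of generizations of $z$. For $a\in\cO(X)$, the object $a\oplus\Sigma a$ locally comes from the $2$-ring of a chart. Hence the \emph{vanishing locus} $\{z\mid a_z=0\}$ is a retrocompact open, and $a$ is zero on it. Finally, the morphism $X\to\Spec\cK$ adjoint to a map $\cK\to\cO(X)$ sends $z$ to the kernel of $\cK\to\cO_{X,z}$.

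\begin{lemma}\label{lem:proopen}
Let $\cK$ be a $2$-ring.
\begin{enumerate}
\item If $X$ is a quasiseparated $2$-scheme and $f\colon X\to\Spec\cK$ is a morphism, then $f^*\cO_\cK$ is the sheafification of $V\mapsto\cK(f(V))$.
\item If $\cL=\cK/\cI$, then $\Spec\cL\to\Spec\cK$ is a pro-open immersion with image $\{\cP\mid\cP\supseteq\cI\}$. For a quasicompact open $V\subseteq\Spc\cL$ we have $\cO_\cL(V)\simeq\colim_U\cO_\cK(U)$, where $U$ runs through the quasicompact open neighborhoods of $V$ in $\Spc\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is local on $X$, so we may assume that $X$ is qcqs. Then $f$ is a spectral map. Inverse image commutes with sheafification, and the inverse image of the presheaf $\cK(-)$ sends $V$ to $\colim_{U\supseteq f(V)}\cK(U)=\cK(f(V))$.

The topological part of (2) is \cite[Proposition 3.11 and Corollary 3.14]{Bal}. Since $\cK(V)=\cL(V)$, part (1) shows that the map is a pro-open immersion. It remains to see that $V\mapsto\colim_U\cO_\cK(U)$ is already a sheaf. Let $U_1,U_2$ run through the quasicompact open neighborhoods of $V_1,V_2$. The sets $U_1\cup U_2$ are cofinal among neighborhoods of $V_1\cup V_2$. The sets $U_1\cap U_2$ have intersection $V_1\cap V_2$, so they are cofinal among its neighborhoods by constructible compactness. We conclude because filtered colimits commute with pullbacks.
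\end{proof}

In particular, let $z$ be a point of a qcqs $2$-scheme $X$, and let $V\subseteq X$ be a quasicompact open. Then
\begin{equation}\label{eq:stalk}
\cO_{\cO_{X,z}}(V\cap\Spc\cO_{X,z})\simeq\colim_{N\ni z}\cO_X(V\cap N),
\end{equation}
where $N$ runs through the quasicompact open neighborhoods of $z$.

\section{Preliminaries on Sheafy 2-Rings}\label{sec:sheafy}

\subsection{Recognizing sheafiness}
For quasicompact opens $U,V\subseteq\Spc\cK$, consider the functor
\[
\Phi_{U,V}\colon\cK(U\cup V)\to\cK(U)\times_{\cK(U\cap V)}\cK(V).
\]

\begin{lemma}\label{lem:dense}
If $\Phi_{U,V}$ is fully faithful, then it is an equivalence.
\end{lemma}

\begin{proof}
Let $\cQ$ be the target, and let $\cQ'\subseteq\cQ$ be the essential image, which is thick. The projection $\cQ\to\cK(U)$ is a Karoubi quotient by (K2), and the image of $\cQ'$ generates $\cK(U)$. By (K2) again, it suffices to show that $\cQ'$ contains the kernel of this projection. An object of the kernel is a pair $(0,b)$, where $b\in\cK(V)$ vanishes in $\cK(U\cap V)$. Lift $b\oplus\Sigma b$ to $c\in\cK$. Then $c\in\cI_{U\cap V}$, so its image in $\cQ$ is $(c,0)\oplus(0,b\oplus\Sigma b)$. Hence $(0,b)\in\cQ'$.
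\end{proof}

The equivalence of (1) and (3) below is a variant of \cite[Theorem 1]{Kr} and \cite[\S4]{Mat}. We include the argument.

\begin{proposition}\label{prop:sheafy}
The following are equivalent for a reduced $2$-ring $\cK$.
\begin{enumerate}
\item $\cK$ is sheafy.
\item For every quasicompact open $U$, the functor $\cK(U)\to\cO_\cK(U)$ is fully faithful.
\item For all quasicompact opens $U,V$, every morphism from an object of $\cI_U$ to an object of $\cI_V$ factors through $\cI_{U\cup V}$, and $\cI_U$ and $\cI_V$ generate $\cI_{U\cap V}$ as a thick subcategory.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Under (2), each $\Phi_{U,V}$ is fully faithful because $\cO_\cK$ is a sheaf, so Lemma~\ref{lem:dense} gives (1).

Assume (1), and let $a\in\cI_U$ and $b\in\cI_V$. The spectrum $\hom(a,b)$ vanishes in $\cK(U)$, $\cK(V)$ and $\cK(U\cap V)$, hence in $\cK(U\cup V)$. So every map $a\to b$ factors through $\cI_{U\cup V}$. An object $c\in\cI_{U\cap V}$ decomposes in $\cK(U\cup V)$ as $(c,0)\oplus(0,c)$, and these summands lie in the thick subcategories generated by $\cI_V$ and $\cI_U$. By (K2), $c$ lies in the thick subcategory of $\cK$ generated by $\cI_U$ and $\cI_V$. This proves (3).

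Assume (3). Put $\cK'=\cK(U\cup V)$, and let $\cI,\cJ\subseteq\cK'$ be the kernels of the maps to $\cK(U)$ and $\cK(V)$. A morphism in $\cK'$ from $a\in\cI_U$ to $b\in\cI_V$ is represented by a diagram $a\to b'\leftarrow b$ with $b'\in\cI_V$, so it is zero. By symmetry, $\cI$ and $\cJ$ are orthogonal in both directions. The second half of (3) now shows that the kernel of $\cK'\to\cK(U\cap V)$ is $\cI\times\cJ$. For any thick $\cN\subseteq\cK'$, the fiber of $\hom_{\cK'}(x,y)\to\hom_{\cK'/\cN}(x,y)$ is $\colim_{n\in\cN_{/y}}\hom(x,n)$ \cite[Theorem I.3.3]{NS}. The fiber for $\cI\times\cJ$ is therefore the sum of the fibers for $\cI$ and $\cJ$. This says that $\Phi_{U,V}$ is fully faithful, and Lemma~\ref{lem:dense} gives (1).
\end{proof}

\begin{example}\label{ex:chain}
A reduced $2$-ring whose primes form a chain is sheafy, since any two of its quasicompact opens are nested.
\end{example}

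\begin{example}\label{ex:graded}
Let $\cR$ be rigid and let $M$ be a commutative monoid. Give $\cR[M]=\bigoplus_{m\in M}\cR$ the convolution product. Its ideals are the families of ideals $\cJ_m\subseteq\cR$ with $\cJ_m\subseteq\cJ_{m+n}$. Such an ideal is radical exactly when $\cJ_m=\cJ_{2m}$ for all $m$, so two radical ideals generate a radical ideal. The factorization condition can be checked in each degree, where it holds because every map $a\to b$ in $\cR$ factors through $b\otimes a^\vee\otimes a$. Thus $\cR[M]$ is sheafy. For a field $k$ and $r\geq1$, the $2$-ring $\Perf_k[\bN^r]$ is not rigid and is its own stalk at the prime $0$. Its spectrum is a sheafy $2$-scheme which is not rigid.
\end{example}

\subsection{Rigid stalks}
Rigid $2$-rings are closed under filtered colimits, and under limits by \cite[Proposition 4.6.1.11]{HA}. By the reflection theorem \cite{RS}, every $2$-ring therefore has a universal map $\cK\to\cK^{\mathrm{rig}}$ to a rigid one.

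\begin{proposition}\label{prop:rigid}
A $2$-scheme with rigid stalks is rigid.
\end{proposition}

\begin{proof}
We may assume that $X=\Spec\cK$. For any $2$-ring $\cL$, a map $\cK^{\mathrm{rig}}\to\cL$ lands in the rigid $2$-ring of dualizable objects of $\cL$. Hence $\Map(\cK^{\mathrm{rig}},\cL)\to\Map(\cK,\cL)$ is an inclusion of components. By adjunction, $\Spec\cK^{\mathrm{rig}}\to X$ is a monomorphism.

An object of $\cO(X)$ is dualizable in every stalk. Duality data spread out to a neighborhood, so the object is dualizable locally, and hence globally. Thus $\cK\to\cO(X)$ factors through $\cK^{\mathrm{rig}}$. This gives a section of $\Spec\cK^{\mathrm{rig}}\to X$, and a monomorphism with a section is an equivalence.
\end{proof}

\section{An Affineness Criterion without Rigidity}\label{sec:aff}

This section proves Theorem~\ref{thm:A}. We allow infinite covers from the start, since they will be needed for Theorem~\ref{thm:C}.

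\subsection{Flabby 2-schemes}

\begin{definition}
A quasiseparated $2$-scheme is \emph{flabby} if $\cO(U)\to\cO(V)$ is a Karoubi quotient for all quasicompact opens $V\subseteq U$.
\end{definition}

\begin{lemma}\label{lem:flabby}
A $2$-scheme $X$ is flabby in each of the following cases.
\begin{enumerate}
\item $X$ is quasiseparated and sheafy.
\item $X$ is locally noetherian and its stalks are sheafy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\cK$ is sheafy, then so is $\cK(N)$ for every quasicompact open $N$. So spectra of sheafy $2$-rings form a basis of $X$, and $U$ is obtained from $V$ by adding finitely many of them. If $W$ is a quasicompact open and $N$ is such a basic open, then $\cO(W\cup N)\to\cO(W)$ is a base change of the Karoubi quotient $\cO(N)\to\cO(W\cap N)$. Now apply (K2).

(2) We may assume that $X=U$ is noetherian. Let $W\subseteq X$ be open and let $z\in X$. By \eqref{eq:stalk} and the sheafiness of the stalk, $\cO_{X,z}\to\colim_{N\ni z}\cO(W\cap N)$ is a Karoubi quotient. So is its base change
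\begin{equation}\label{eq:germ}
\colim_{N\ni z}\cO(W\cup N)\to\cO(W).
\end{equation}
We verify the two conditions of Lemma~\ref{lem:fraction} for $\cO(X)\to\cO(V)$.

Given $d\in\cO(V)$, choose a maximal open $W\supseteq V$ such that $d$ is a retract of the restriction of an object of $\cO(W)$. Applying (K1) to \eqref{eq:germ} shows that every $z$ lies in $W$.

Given $x,y\in\cO(X)$ and $f\colon x|_V\to y|_V$, choose a maximal open $W\supseteq V$ such that $f$ is a fraction for $\cO(W)\to\cO(V)$. Let $(g,s)\colon(x\oplus y)|_W\to y'$ represent it. The object $\cofib(s)$ vanishes on $V$. Adding $\Sigma\cofib(s)$ to $y'$, we may assume that $[y']=[y|_W]$ in $K_0(\cO(W))$. Let $z\in X$. By (K1), $y'$ lifts along \eqref{eq:germ}, and $(g,s)$ is then a fraction for \eqref{eq:germ}. So, up to an equivalence of its target, $(g,s)$ is the restriction of a map $(x\oplus y)|_{W\cup N}\to y''$ for some $N\ni z$. This map again represents $f$, so $z\in W$ by maximality. Thus $W=X$.
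\end{proof}

\subsection{Extending sections}
We extend objects one chart at a time, as in \cite{TT}, using (K1). To get past limit ordinals, we record a path in the $K$-theory space in place of an equality in $K_0$.

Given $x\in\cC$ and a point $\kappa\in\Omega^\infty\bK(\cC)$, let
\[
E(\cC)=(\cC_{x/})^\simeq\times_{\Omega^\infty\bK(\cC)}\{\kappa\}
\]
be the space of morphisms $x\to c$ equipped with a path from $[c]$ to $\kappa$. For an exact functor $\cC\to\cD$, we define $E(\cD)$ using the images of $x$ and $\kappa$.

\begin{lemma}\label{lem:lift}
Let $F\colon\cC\to\cD$ be a Karoubi quotient and let $b\in\ker F$. Every point of $E(\cD)$ lifts, up to homotopy, to a point of $E(\cC)$ whose target object has $b$ as a summand.
\end{lemma}

\begin{proof}
Let the point consist of $u\colon Fx\to d$ and a path $\gamma$ from $[d]$ to $F\kappa$. The object $d$ lifts by (K1). Then $u$ is a fraction, so it lifts to a morphism $x\to c$. Consider the fiber of $\Omega^\infty\bK(\cC)\to\Omega^\infty\bK(\cD)$ over $[d]$. By (K3), its components form a torsor under $K_0(\ker F)$. Both $[c]$ and $(\kappa,\gamma)$ are points of this fiber. Every element of $K_0(\ker F)$ is the class of an object, so there is $e\in\ker F$ such that $[c\oplus e]$ lies in the component of $(\kappa,\gamma)$. The same is true of $[c\oplus e\oplus b\oplus\Sigma b]$. The morphism $x\to c\oplus e\oplus b\oplus\Sigma b$, together with a path in the fiber, is the required lift.
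\end{proof}

\begin{definition}
An affine open cover $(U_\lambda)_{\lambda<\theta}$, indexed by an ordinal, is \emph{orderly} if $U_\lambda\cap\bigcup_{\mu<\lambda}U_\mu$ is quasicompact for every $\lambda$.
\end{definition}

A countable affine cover of a quasiseparated $2$-scheme is orderly when indexed by an ordinal $\theta\leq\omega$. Every well-ordered affine cover of a locally noetherian $2$-scheme is orderly.

\begin{proposition}\label{prop:extend}
Let $X$ be a flabby $2$-scheme with an orderly cover, and let $V\subseteq X$ be a retrocompact open. Then $\cO(X)\to\cO(V)$ is a Karoubi quotient, and $V$ is the vanishing locus of an object of $\cO(X)$.
\end{proposition}

\begin{proof}
For quasicompact opens $U,U'$, the functors $\cO(U\cup U')\to\cO(U)$ and $\cO(U')\to\cO(U\cap U')$ are Karoubi quotients with the same kernel. By (K3), the presheaf $U\mapsto\bK(\cO(U))$ on quasicompact opens is a sheaf. Fix $x\in\cO(X)$ and $\kappa\in\Omega^\infty\bK(\cO(X))$. Then there is a sheaf of spaces $\cE$ on $X$ with $\cE(U)=E(\cO(U))$ for quasicompact $U$. For an arbitrary open $W$, a point of $E(\cO(W))$ gives a section of $\cE$ over $W$, and a section over $W$ has an underlying morphism $x|_W\to c$ in $\cO(W)$.

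We claim that every section of $\cE$ over $V$ extends to $X$. Put $W_\lambda=V\cup\bigcup_{\mu<\lambda}U_\mu$, so that $U_\lambda\cap W_\lambda$ is quasicompact. The map $\cE(W_{\lambda+1})\to\cE(W_\lambda)$ is a base change of $\cE(U_\lambda)\to\cE(U_\lambda\cap W_\lambda)$, so it is surjective on components by Lemma~\ref{lem:lift}. At a limit ordinal, $\cE(W_\lambda)\simeq\lim_{\mu<\lambda}\cE(W_\mu)$. Model this tower by Kan fibrations, with strict limits at limit ordinals. The fibrations are surjective, and the claim follows by transfinite induction.

We use the claim three times. First take $x=0$ and $\kappa=0$. For $d\in\cO(V)$, the object $d\oplus\Sigma d$ underlies a point of $E(\cO(V))$, so it extends to $X$.

Next let $y_0,y_1\in\cO(X)$ and $f\colon y_0|_V\to y_1|_V$. Take $x=y_0\oplus y_1$ and $\kappa=[y_1]$. The morphism $(f,\mathrm{id})\colon x|_V\to y_1|_V$ with the constant path extends to $X$, and this exhibits $f$ as a fraction. By Lemma~\ref{lem:fraction}, $\cO(X)\to\cO(V)$ is a Karoubi quotient.

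Finally take $x=0$ and $\kappa=0$, and extend the zero section. Since $U_\lambda$ is affine, there is $b_\lambda\in\cO(U_\lambda)$ with vanishing locus $U_\lambda\cap W_\lambda$. At stage $\lambda$, use Lemma~\ref{lem:lift} to choose the extension over $U_\lambda$ with $b_\lambda$ as a summand. Every point outside $V$ lies in some $U_\lambda\setminus W_\lambda$, so the resulting object vanishes exactly on $V$.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $X$ be a flabby $2$-scheme with an orderly cover. Then $\alpha_X$ is a pro-open immersion. If $X$ is quasicompact, then $\alpha_X$ is an equivalence and $\cO(X)$ is sheafy.
\end{theorem}

\begin{proof}
Write $\cK=\cO(X)$ and $\alpha=\alpha_X$. By Proposition~\ref{prop:extend}, every quasicompact open of $X$ has the form $\alpha^{-1}U(a)$. Since $X$ is $T_0$, the map $\alpha$ is a topological embedding.

For a quasicompact open $V\subseteq X$, the kernel of $\cK\to\cO(V)$ is $\cI_{\alpha(V)}$. So the same proposition gives
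\begin{equation}\label{eq:sections}
\cK(\alpha(V))\simeq\cO(V),
\end{equation}
and $\alpha^*\cO_\cK\simeq\cO_X$ by Lemma~\ref{lem:proopen}(1). Passing to the colimit, $\cK\to\cO_{X,z}$ is a Karoubi quotient for each $z$. A prime containing $\alpha(z)$ is thus the preimage of a prime of $\cO_{X,z}$, that is, the image under $\alpha$ of a generization of $z$. This shows that $\alpha$ is a pro-open immersion.

Let $X$ be quasicompact, and suppose that a prime $\cP$ is not in the image of $\alpha$. Then $\cP$ contains no $\alpha(z)$, so we can pick $a_z\in\alpha(z)\setminus\cP$ for each $z$. The vanishing loci of finitely many $a_z$ cover $X$. The tensor product of these objects is zero, which contradicts the primality of $\cP$. Hence $\alpha$ is surjective, and so an equivalence. Now \eqref{eq:sections} says that $\cK$ is sheafy.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
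Assume (1). A qcqs $2$-scheme with a local isomorphism to $X$ is sheafy, hence flabby by Lemma~\ref{lem:flabby}(1). So Theorem~\ref{thm:embed} gives (2). As affine $2$-schemes are qcqs, this also proves the last assertion. If $X$ is locally noetherian and satisfies (3), then Lemma~\ref{lem:flabby}(2) and Theorem~\ref{thm:embed} show that each quasicompact open is the spectrum of a sheafy $2$-ring, so (1) holds. If the stalks are rigid, then (1) holds by Proposition~\ref{prop:rigid}.

It remains to prove that (2) implies (3). Let $z\in X$ and $\cA=\cO_{X,z}$, and let $V_0\subseteq\Spc\cA$ be a quasicompact open. The kernel of $\cA\to\cO_\cA(V_0)$ is $\cI_{V_0}$. By Proposition~\ref{prop:sheafy}(2) and Lemma~\ref{lem:fraction}, it suffices to show that for $x,y\in\cA$, every morphism $f\colon x\to y$ in $\cO_\cA(V_0)$ is a fraction.

By \eqref{eq:stalk}, there are an affine neighborhood $U$ of $z$ and a quasicompact open $V\subseteq U$ with $V\cap\Spc\cA=V_0$, such that $x,y$ are defined over $U$ and $f$ is defined over $V$. Put $w=x\oplus y$, and let $\tau=\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$, an automorphism of $w|_V$.

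Glue two copies of $U$ along $V$ to obtain a qcqs $2$-scheme $Y$ with a local isomorphism to $X$. The objects of $\cO(Y)$ are triples $(w_1,w_2,\phi)$, with $w_i\in\cO(U)$ and $\phi\colon w_1|_V\simeq w_2|_V$. By (2), the functor from $\cO(Y)$ to any stalk of $Y$ is a Karoubi quotient. In particular, this applies to
\[
\cO(Y)\to\cA,\qquad(w_1,w_2,\phi)\mapsto(w_1)_z .
\]
Write the identity of $w_z$ as a fraction
\[
(w,w,\mathrm{id})\xrightarrow{\ (g_1,g_2)\ }(w_1,w_2,\phi)\xleftarrow{\ (s_1,s_2)\ }(w,w,\tau).
\]
Near $z$, the maps $g_1$ and $s_1$ are homotopic and invertible. In $\cO_\cA(V_0)$ we therefore have
\[
g_2\simeq\phi g_1\simeq\phi s_1\simeq s_2\tau,
\]
and $s_2$ is invertible there. The maps $g_2$ and $s_2$ are defined over $U$, so they give morphisms of $\cA$. Thus $\tau$ is a fraction for $\cA\to\cO_\cA(V_0)$, and so is its matrix entry $f$.
\end{proof}

\section{A Non-affine 2-Scheme with Four Points}\label{sec:counter}

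If $W\subseteq\Spc\cK$ consists of generizations of a point, then the stalk at that point determines $\cK(W)$, even when $\cK(W)$ differs from $\cO_\cK(W)$. We will arrange for two stalks to give incompatible answers.

Let $k$ be a field and $F=k(t)$. Give $\cL=\Fun([1],\Perf_F)$ the pointwise tensor product, and put $e_0=(F\to0)$ and $e_1=(0\to F)$. The evaluations $\mathrm{ev}_0,\mathrm{ev}_1\colon\cL\to\Perf_F$ are Karoubi quotients, because the fully faithful constant diagram functor is adjoint to each of them. Their kernels $p_0$ and $p_1$ are the thick subcategories generated by $e_1$ and $e_0$ respectively. Since $e_0\otimes e_1=0$, these are the only primes. Thus
\[
W:=\Spec\cL\simeq\Spec\Perf_F\sqcup\Spec\Perf_F ,
\]
and $e_i$ generates the thick subcategory of objects supported at $p_i$. The $2$-scheme $W$ has an automorphism $\sigma$ exchanging its two components. The $2$-ring $\cL$ has no such symmetry, since
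\begin{equation}\label{eq:asym}
\hom_\cL(e_0,e_1)\simeq\Sigma^{-1}F,\qquad\hom_\cL(e_1,e_0)\simeq0 .
\end{equation}

Let $R$ be the local ring of $k[x,y]/(xy)$ at the origin. Its punctured spectrum is $\Spec(F\times F)$. Using $(\mathrm{ev}_0,\mathrm{ev}_1)$, define
\[
\cA=\Perf_R\times_{\Perf_F\times\Perf_F}\cL .
\]

\begin{lemma}\label{lem:cone}
The projection $\cA\to\cL$ is the quotient by a principal ideal $\langle c\rangle$. The space $\Spc\cA$ consists of the open subset $W$ and the prime $0$. Moreover, $\cA(W)\simeq\cL$.
\end{lemma}

\begin{proof}
The projection is a base change of $\Perf_R\to\Perf_{F\times F}$. It is therefore a Karoubi quotient, and its kernel $\cJ$ is the category of perfect $R$-complexes supported at the closed point. By the Hopkins--Neeman theorem \cite{Nee}, every nonzero object $c$ of $\cJ$ generates $\cJ$ as a thick subcategory. The functor $\cA\to\Perf_R$ is conservative and $R$ is local, so $0$ is a prime of $\cA$. If a prime $\cP$ contains some $a\neq0$, it contains the nonzero object $a\otimes c$ of $\cJ$. Then $\cP\supseteq\cJ$, so $\cP\in W$. Finally, $\cJ=\cI_W$ because $\cL$ is reduced.
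\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Glue two copies of $\Spec\cA$ along $W$, by the identity to obtain $X_+$ and by $\sigma$ to obtain $X_-$. In both cases the space has two open points and two closed points, and each open point specializes to both closed points.

The two projections $\cA\times_\cL\cA\to\cA$ are Karoubi quotients, with kernels generated by $(0,c)$ and $(c,0)$. The tensor product of these objects is zero, and the quotient by both is $\cL$. Hence $\Spec(\cA\times_\cL\cA)$ is covered by two copies of $\Spec\cA$, identified along $W$ by the identity. So $X_+$ is affine.

Suppose that $X_-\simeq\Spec\cK$, and let $\cP_1,\cP_2$ be the closed points. The $i$th chart gives an equivalence of stalks $\cK/\cP_i\simeq\cA$, compatible with the maps to the stalks at the two open points. Since $\cP_i\subseteq\cI_W$, dividing by the objects which vanish at both open points gives an equivalence $\cK(W)\simeq\cA(W)\simeq\cL$. It preserves supports, when these are read in the $i$th chart. The two charts differ by $\sigma$. We obtain an exact autoequivalence of $\cL$ which exchanges the thick subcategories generated by $e_0$ and $e_1$, contradicting \eqref{eq:asym}.

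Finally, let $X$ have at most three points. If all points of $X$ are generizations of one point, then $X$ is the only neighborhood of that point, so it is affine. Otherwise the spectrum of each stalk is a chain with at most two points. Then $X$ is affine by Example~\ref{ex:chain} and Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
Although $X_+$ is affine, its affinization map is not an equivalence. If it were, the proof of $(2)\Rightarrow(3)$ in Theorem~\ref{thm:A}, with $Y=X_+$, would show that $\cL\to\Perf_F\times\Perf_F$ is fully faithful.
\end{remark}

\section{Quasi-affineness}\label{sec:qaff}

\subsection{Pro-open immersions}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1) and Corollary~\ref{cor:D}]
If $X$ is quasiseparated, then it is flabby by Lemma~\ref{lem:flabby} and has an orderly cover. Theorem~\ref{thm:embed} and Proposition~\ref{prop:extend} give the ``if'' direction and the corollary.

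Conversely, let $f\colon X\to\Spec\cK$ be any morphism which is a topological embedding. Every quasicompact open of $X$ has the form $f^{-1}U(a)$. It is a vanishing locus, hence retrocompact. So $X$ is quasiseparated.
\end{proof}

The last paragraph also proves the ``only if'' direction of Theorem~\ref{thm:C}(2).

\subsection{Open immersions}
Let $X$ be quasiseparated and covered by countably many spectra of countable sheafy $2$-rings. Write $X$ as the union of quasicompact opens $U_0\subseteq U_1\subseteq\cdots$, and put $\cK_n=\cO(U_n)$. By Theorem~\ref{thm:A}, $U_n\simeq\Spec\cK_n$. Each $\cK_n$ is a finite limit of Karoubi quotients of countable $2$-rings, so it is countable. We first replace $\cO(X)$ by a countable $2$-ring, and then adjoin equations for the complements of the $U_n$.

\begin{lemma}\label{lem:LS}
There are a countable $2$-ring $\cA$ and a map $\cA\to\cO(X)$ such that every $\cA\to\cK_n$ is a Karoubi quotient. If $X$ is rigid, then $\cA$ can be chosen rigid.
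\end{lemma}

\begin{proof}
This is a L\"owenheim--Skolem argument. Present $\cO(X)$ as a functor from finite pointed sets to quasicategories. That it is a stably symmetric monoidal $\infty$-category is witnessed by countably many finitary operations on simplices: horn fillers, inverses to the Segal maps, functors of finite limits and colimits with their adjunction data, and inverses to the comparison maps expressing stability and exactness, all with the accompanying homotopies. A substructure closed under these operations is a stably symmetric monoidal $\infty$-category, and its inclusion is exact and symmetric monoidal, though usually not full. If $X$ is rigid, then so is $\cO(X)$, and we add operations which choose duality data.

Each $\cO(X)\to\cK_n$ is a Karoubi quotient, by Proposition~\ref{prop:extend}. For each $n$ and each isomorphism class $d$ in $\cK_n$, choose a lift of $d\oplus\Sigma d$. For each pair $x,y\in\cO(X)$, each $n$, and each of the countably many homotopy classes $x|_{U_n}\to y|_{U_n}$, choose a representing fraction. Start with the chosen lifts, and close up under these choices of fractions and the operations above. The result is a countable substructure. Its idempotent completion $\cA$ is again countable, and it has the required property by the argument of Lemma~\ref{lem:fraction}.
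\end{proof}

Let $\cI_n$ be the kernel of $\cA\to\cK_n$. By Lemma~\ref{lem:proopen}(2), $U_n\to\Spec\cA$ is a pro-open immersion. We identify $U_n$ with its image $\{\cP\mid\cP\supseteq\cI_n\}$.

\begin{lemma}\label{lem:diagonal}
There are objects $c_m\in\cI_m$ such that $U_n=\bigcap_{m\geq n}U(c_m)$ in $\Spc\cA$ for every $n$.
\end{lemma}

\begin{proof}
Since $\cI_n$ is countable, there are $b_{n,0},b_{n,1},\ldots\in\cI_n$ such that the sets $U(b_{n,j})$ decrease with $j$ and have intersection $U_n$. Since $U_m$ is a quasicompact open of $\Spc\cK_{m+1}$, (K1) provides $d_m\in\cI_m$ with $U(d_m)\cap U_{m+1}=U_m$. We choose $c_m\in\cI_m$ recursively, so that
\[
U(c_m)\cap U_{m+1}=U_m,\qquad U(c_n)\cap\dots\cap U(c_m)\subseteq U(b_{n,m})\quad\text{for all }n\leq m .
\]
These conditions imply the lemma.

Suppose that $c_0,\dots,c_{m-1}$ have been chosen, and let $n\leq m$. The first condition gives $U(c_n)\cap\dots\cap U(c_{m-1})\cap U_m=U_n$. Hence the constructible sets
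\[
\big(U(c_n)\cap\dots\cap U(c_{m-1})\cap U(b_{m,j})\big)\setminus U(b_{n,m})
\]
decrease with $j$ and have empty intersection. By compactness they are empty for large $j$. Take one $j$ which works for all $n\leq m$, and put $c_m=d_m\oplus b_{m,j}$.
\end{proof}

If the tails $\bigoplus_{m\geq n}c_m$ existed in $\cA$, they would be natural candidates for the missing equations. (Tail sums of this kind are used in \cite{Ko} to compute $K$-theory.) We adjoin them formally.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $\cA\{t\}$ be the free $2$-ring under $\cA$ on an object $t$. If $\cA$ is rigid, use its rigid reflection instead, which is free on a dualizable object. In either case the universal property gives $\cA\{t\}/\langle t\rangle\simeq\cA$. Define
\[
\cK=\colim\big(\cA\{t_0\}\to\cA\{t_1\}\to\cdots\big),\qquad t_m\mapsto c_m\oplus t_{m+1}.
\]
This $2$-ring is rigid if $\cA$ is. For $m\geq n$, the image of $t_n$ in $\cA\{t_m\}$ is $c_n\oplus\dots\oplus c_{m-1}\oplus t_m$. Therefore, as $2$-rings under $\cA$,
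\[
\cK/\langle t_n\rangle\simeq\colim_{m\geq n}\cA\{t_m\}/\langle c_n,\dots,c_{m-1},t_m\rangle\simeq\cA/\langle c_m\mid m\geq n\rangle .
\]
By Lemmas~\ref{lem:proopen}(2) and~\ref{lem:diagonal}, the open subset $U(t_n)\subseteq\Spec\cK$ maps to $\Spec\cA$ by a pro-open immersion with image $U_n$. There is thus a unique equivalence of $2$-schemes $U_n\simeq U(t_n)$ over $\Spec\cA$. We have $U(t_n)\subseteq U(t_{n+1})$, and by uniqueness the equivalences are compatible with these inclusions. They glue to an equivalence of $X$ with the open subset $\bigcup_nU(t_n)$ of $\Spec\cK$.
\end{proof}

\appendix

\section{Sharpness of the hypotheses}\label{sec:app}

The first example shows that the noetherian hypothesis in Theorem~\ref{thm:A} is needed for $(3)\Rightarrow(2)$.

\begin{example}\label{ex:nonnoeth}
Let $R$ be an algebra over a field $k$ such that $Z=\Spec R$ is connected, all local rings of $R$ are domains, and $R$ is not a domain \cite[Tag 0568]{Stacks}. In the notation of Example~\ref{ex:graded}, let $\ell$ be the unit placed in weight one, and put
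\[
\cK=\Perf_R[\bN]\times_{\Perf_R[\bN]/\langle\ell^{\otimes2}\rangle}\Perf_k[\bN]/\langle\ell^{\otimes2}\rangle .
\]
Its objects are the finitely supported sequences with $x_0,x_1\in\Perf_k$ and $x_n\in\Perf_R$ for $n\geq2$. The only prime containing $\ell$ is $\eta=\{x\mid x_0=0\}$. Any other prime is zero in weights $0$ and $1$, and is one and the same prime of $\Perf_R$ in all higher weights. So $\Spc\cK=\{\eta\}\cup Z$. The nonempty quasicompact opens are the sets $\{\eta\}\cup W$, with $W\subseteq Z$ a quasicompact open. The corresponding ideal is given by the conditions $x_0=0$, $x_n|_W=0$ for $n\geq2$, and, if $W\neq\varnothing$, also $x_1=0$.

The stalk at $\eta$ is $\Perf_k$. The stalk at $p\in Z$ is the same construction applied to the domain $R_p$. Any two nonempty opens of $\Spec R_p$ meet, so Proposition~\ref{prop:sheafy}(3) holds weight by weight. Thus all stalks are sheafy.

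The structure presheaf is the direct sum of its weight components, and the component of weight one sheafifies to the constant sheaf $\Perf_k$ on the closed subset $Z$. Choose nonzero $f,g\in R$ with $fg=0$. Let $Y$ be the double of $\Spec\cK$ along $\{\eta\}\cup D(f)\cup D(g)$, and let $Z'\subseteq Y$ be the preimage of $Z$. Then $Z'$ is connected, and $H^1(Z';k)\neq0$ by the Mayer--Vietoris sequence. A nonzero class is a nonzero map $\ell\to\Sigma\ell$ in $\cO(Y)$ which vanishes in every stalk. If $\alpha_Y$ were an equivalence, this map would factor through an object vanishing at a given point of $Z'$, and hence through the weight one summand of that object. This summand is locally constant on the connected space $Z'$, so it is zero. Therefore $\alpha_Y$ is not an equivalence.
\end{example}

Next we show that Theorem~\ref{thm:C}(1) fails for covers of size $\aleph_1$. The construction is modeled on the deleted Tychonoff plank.

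\begin{example}\label{ex:plank}
Let $S$ and $T$ be the one-point compactifications of a discrete set of size $\aleph_1$ and of $\{1,2,\dots\}$. Let $\Lambda$ be a discrete valuation ring with uniformizer $\pi$, generic point $\eta$ and closed point $s$. The ring of locally constant functions $S\times T\to\Lambda$ has spectrum $S\times T\times\{\eta,s\}$. Let $Y$ be the complement of the closed point $(\infty,\infty,s)$. It is covered by the $\aleph_1$ affine opens
\[
D(\pi),\qquad\{\beta\}\times T\times\{\eta,s\}\quad(\beta\neq\infty),\qquad S\times\{n\}\times\{\eta,s\}\quad(n\neq\infty).
\]
Let $Z=\coprod_n\Spec\Lambda/\pi^n$, with the $n$th component placed at $(\infty,n,s)$. Each chart meets at most one component, so $Z$ is a closed subscheme of $Y$. Let $X$ be the relative spectrum of $\cO_Y\times_{\cO_Z}\cO_Y$. It is reduced, separated, and covered by $\aleph_1$ affines. The two sections $i_1,i_2\colon Y\to X$ agree on $Z$, and they send $\xi=(\infty,\infty,\eta)$ to distinct points.

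We claim that for a perfect complex $P$ on $Y$, the restriction $P|_Z$ determines whether $P_\xi=0$. For $(\beta,n)\neq(\infty,\infty)$, let $P_{\beta,n}\in\Perf_\Lambda$ be the restriction of $P$ to the corresponding copy of $\Spec\Lambda$. Its isomorphism class is locally constant in $(\beta,n)$. So for each finite $n$ we have $P_{\beta,n}\simeq P_{\infty,n}$ for all but finitely many $\beta$. As $S$ is uncountable, one $\beta\neq\infty$ works for all finite $n$. It follows that $P_{\infty,n}\simeq Q:=P_{\beta,\infty}$ for all large $n$. By local constancy on $D(\pi)$, we have $P_\xi=0$ if and only if $Q[1/\pi]=0$. This holds if and only if the total length of $H^*(Q\otimes\Lambda/\pi^n)$ is bounded in $n$. For large $n$, the complex $Q\otimes\Lambda/\pi^n$ is the restriction of $P$ to the $n$th component of $Z$. This proves the claim.

Hence a perfect complex on $X$ vanishes at $i_1(\xi)$ if and only if it vanishes at $i_2(\xi)$. Every morphism from the rigid $2$-scheme $X$ to an affine $2$-scheme identifies these two points.
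\end{example}

Finally, the $2$-rings in Theorem~\ref{thm:C}(2) cannot be allowed to have arbitrary size.

\begin{example}\label{ex:growth}
Let $F$ be the rational function field over a field $k$ on variables $x_g$, indexed by all functions $g\colon\bN\to\bN$. Let $v_n$ be the monomial valuation with $v_n(x_g)=-g(n)$. Its valuation ring $\Lambda_n$ is discrete; let $\pi_n$ be a uniformizer. Glue the schemes $\Spec\Lambda_n$ along their common generic point $\eta$. The result $X$ is locally noetherian and has a countable affine cover.

Suppose that $X$, as a $2$-scheme, is open in $\Spec\cK$. Then $\{\eta\}=U(a)$ for some $a\in\cK$. So the prime $\cP$ corresponding to $\eta$ is the radical of $\langle a\rangle$, and $\cK/\cP\simeq\Perf_F$. For $b\in\cP$, let $b_n\in\Perf_{\Lambda_n}$ be its image, and let $e_n(b)$ be the least $e\geq0$ such that $\pi_n^e$ kills $H^*(b_n)$. The function $e_n$ is subadditive on cofiber sequences and does not increase under retracts. Since $b_n$ is a finite sum of shifts of modules $\Lambda_n/\pi_n^i$, we also have $e_n(b\otimes c)\leq e_n(b)$ for $c\in\cK$, and $e_n(b^{\otimes r})=e_n(b)$ for $r\geq1$. It follows that for each $b\in\cP$ there is a constant $C$ with $e_n(b)\leq C\,e_n(a)$ for all $n$.

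Every $f\in F$ is a fraction $\unit\xrightarrow{u}y\xleftarrow{s}\unit$ in $\cK$, with $b=\cofib(s)\in\cP$. Over $\Lambda_n$, the map $\pi_n^{e_n(b)}u$ becomes zero in $H^0(b_n)$, so it factors through $s$. Thus $\pi_n^{e_n(b)}f\in\Lambda_n$, and $-v_n(f)\leq C\,e_n(a)$ for all $n$. This is false for $f=x_g$ with $g(n)=n(e_n(a)+1)$. Hence $X$ is not a quasi-affine $2$-scheme.
\end{example}

\end{document}
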